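\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{\parallel}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\discard}{\mathrm{del}}

\title{Markov Categories, Power Means and Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Perrone showed that the Kullback--Leibler divergence, the R\'enyi divergences and the total variation distance each enrich the Markov category of measurable spaces and kernels. The resulting distances from determinism are Shannon entropy, the R\'enyi entropies and the Gini--Simpson index. We give a short, self-contained proof of this result.

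Each of these divergences is determined by the best constant in an inequality between two means of a test function, and such inequalities can be chained along a channel. One computation then covers all orders $0\le\alpha\le\infty$ and total variation, on arbitrary measurable spaces. It needs no chain rule, no jointly measurable densities, no reduction to finite spaces, and no prior data processing inequality.

The entropies, on finite and standard Borel spaces alike, follow from a single application of Fubini's theorem.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In a Markov category~\cite{fritz}, probabilistic properties are expressed by equations between channels. For instance, a source is \emph{deterministic} when copying one sample has the same effect as drawing two independent samples. A divergence between channels assigns a number to the failure of such an equation. These numbers behave well when the divergence is subadditive under sequential and parallel composition, that is, when it \emph{enriches} the category.

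The main result of Perrone's paper~\cite{perrone} carries this out for the classical divergences, and it has two parts. First, the Kullback--Leibler (KL) divergence, the R\'enyi divergence of order $\alpha$ and the total variation distance enrich the category $\cat{Stoch}$ of Markov kernels (Theorem~\ref{enrich} below). Second, the failure of determinism that they measure is, for discrete sources, the Shannon entropy, the R\'enyi entropy of order $2-\alpha$ and the Gini--Simpson index, with explicit values also for nondiscrete sources (Theorem~\ref{entropies}).

Here we prove both parts directly. For the first, we pull a test function back along a channel. The result is automatically measurable, so the channel itself never needs a density. For the second, we restrict the product measure to the diagonal. The only tools are Jensen's inequality, the Radon--Nikodym theorem for one pair of measures, and the basic theorems of integration.

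\paragraph{Previous work on divergences and composition.}
The enrichment rests on the inequality
\begin{equation}\label{key}
 D(f\circ p\et f'\circ p') \le D(p\et p') + \sup_x D(f_x\et f'_x)
\end{equation}
for sources $p,p'$ and channels $f,f'$. The usual proof factors the density of a joint distribution, derives a chain rule, and then applies data processing. This is the route of~\cite{bun,mironov} in differential privacy. It is also the route of~\cite{perrone}, where KL and R\'enyi divergences have separate chain rules, data processing is quoted from~\cite{erven}, and total variation has a third argument. A second route starts from the discrete case~\cite{barthe} and reaches general spaces by approximation and continuity theorems~\cite{spans,katsumata}. These last two papers also observe that parallel composition reduces to sequential composition, and we use that observation. More recently, the composition theorem for $\alpha>1$ has been formalized in~\cite{sato}, and the enrichments of stochastic matrices have been axiomatized through chain rules in~\cite{sarkis}.

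The description of divergences by test functions is known. For KL it is the Donsker--Varadhan formula~\cite{dv}. For R\'enyi divergences it is, after a change of variable, the formula of Birrell et al.~\cite[Theorem~3.1]{birrell}, see also~\cite{atar,berta}. The idea of using it for composition is not ours either. The closest work is that of Lyu~\cite[Lemma~4 and Theorem~2]{lyu}, who uses it for $\alpha>1$ to compose interactive private mechanisms. Altschuler and Chewi~\cite{altschuler} use the same duality to pass between R\'enyi bounds for kernels and Harnack inequalities. What we add is a form of the duality in which one pulled-back function serves every order and total variation, together with a proof of the duality in two displayed lines, common to $\alpha<1$, $\alpha=1$ and $\alpha>1$.

Writing divergences and entropies as means goes back to R\'enyi~\cite{renyi}, see also~\cite{leinster}. The order $2-\alpha$ appears in~\cite[Section~I-A]{erven}, and the mutual information of a variable with itself is textbook material~\cite{pw}. All of these references are given for credit, and none of their results is assumed below.

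\paragraph{Outline of this work.}
Section~\ref{background} fixes the notation. Section~\ref{divergences} proves the enrichment, and Section~\ref{randomness} computes the entropies. Appendix~\ref{further} treats the two remaining theorems of~\cite{perrone}, on partitions and on joints and marginals. The main proof does not depend on it.

\section{Background: channels, means and divergences}\label{background}

\paragraph{Channels.}
The objects of $\cat{Stoch}$ are measurable spaces, and $\cat{FinStoch}$ is the full subcategory of finite sets. A morphism, or \emph{channel}, $f:X\to Y$ is a family of probability measures $f_x$ on $Y$ such that $x\mapsto f_x(S)$ is measurable for each measurable $S$. A \emph{source} is a channel from the one-point space, that is, a probability measure. The source $f\circ p$ is characterized by
\begin{equation}\label{ck}
 \int u\,d(f\circ p) = \int\left(\int u\,df_x\right)p(dx)
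\end{equation}
for measurable $u:Y\to[0,\infty]$, the inner integral being measurable in $x$. Sequential and parallel composition are given by $(g\circ f)_x=g\circ f_x$ and $(f\otimes h)_{(x,z)}=f_x\otimes h_z$. We regard measurable functions as channels whose values are Dirac measures. An example is $\cop:x\mapsto(x,x)$.

\paragraph{Power means.}
The mean of order $t$ of a measurable function $w:X\to[0,\infty)$ under a source $p$ is
\[
 M_t(w;p) \coloneqq \left(\int w^t\,dp\right)^{1/t}\quad(t\ne0),
 \qquad
 M_0(w;p) \coloneqq \exp\int\ln w\,dp .
\]
For $t=-\infty$ and $t=\infty$ it is the essential infimum and supremum. We set $0^t=\infty$ and $\infty^{1/t}=0$ for $t<0$. We use $M_0$ only when $w$ or $1/w$ is integrable, so that it is well defined.

These means are monotone and positively homogeneous in $w$, and they are nondecreasing in $t$ by Jensen's inequality~\cite{hlp}. They can also be computed in stages. Call a measurable function with values in $[0,1]$ a \emph{test}. Then for every test $w$ and every $t\in[-\infty,1]$,
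\begin{equation}\label{stages}
 M_t(w;f\circ p) = M_t\big(x\mapsto M_t(w;f_x);\,p\big).
\end{equation}
For finite $t$ this is \eqref{ck} with $u=w^t$ or $u=-\ln w$. For $t=-\infty$, note that $M_{-\infty}(w;f_x)\ge s$ is the measurable condition $f_x(w<s)=0$, and that either side of \eqref{stages} is at least $s$ exactly when this condition holds for $p$-almost all $x$.

\paragraph{Divergences.}
Suppose that $p\ll q$, with density $\rho=dp/dq$. Then $\rho>0$ holds $p$-almost everywhere, and for measurable $u\ge0$,
\begin{equation}\label{change}
 \int\frac{u}{\rho}\,dp = \int_{\{\rho>0\}}u\,dq \le \int u\,dq .
\end{equation}
In particular $\int\rho^{-1}\,dp\le1$.

\begin{definition}\label{defdiv}
 The \emph{R\'enyi divergence} of order $\alpha\in[0,\infty]$ is
 \[
  D_\alpha(p\et q) \coloneqq \ln M_{\alpha-1}(\rho;p)
 \]
 if $p\ll q$, and $\infty$ otherwise. The case $\alpha=1$ is the \emph{KL divergence}. The \emph{total variation distance} is $d_T(p,q)\coloneqq\sup_S|p(S)-q(S)|$, with $S$ ranging over measurable sets. Each of these extends to channels by
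 \[
  D(f\et f') \coloneqq \sup_x D(f_x\et f'_x).
 \]
\end{definition}

These are the divergences of~\cite[Section~2.3]{perrone}. There $D_0$ and $D_\infty$ are defined as limits in $\alpha$, which gives the same values. At $0$ this follows by dominated convergence, since $\rho^{\alpha-1}\le1+1/\rho$ for $\alpha\le1$, and at $\infty$ it is the convergence of $L^s$ norms to the $L^\infty$ norm. All the divergences vanish when $p=q$, and $D_\alpha\ge D_0\ge0$.

\section{Enrichment by divergences}\label{divergences}

\begin{theorem}[{\cite[Section~2.3]{perrone}}]\label{enrich}
 Let $D$ be $d_T$, or $D_\alpha$ with $\alpha\in[0,\infty]$. Then $D$ enriches $\cat{Stoch}$, and hence $\cat{FinStoch}$. That is, for all channels of matching types,
 \begin{align}
  D(g\circ f\et g'\circ f') &\le D(f\et f')+D(g\et g'), \label{seq}\\
  D(f\otimes h\et f'\otimes h') &\le D(f\et f')+D(h\et h'). \label{par}
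 \end{align}
\end{theorem}

We prepare the proof by translating a bound on $D$ into a statement about tests.

\subsection{Divergences as best constants}

\begin{lemma}\label{tests}
 Let $p$ and $q$ be sources on a measurable space, and let $0\le c<\infty$.
 \begin{enumerate}
  \item $d_T(p,q)\le c$ if and only if $M_1(w;p)\le c+\int w\,dq$ for all tests $w$.
  \item Let $\alpha\in[0,\infty]$ and $t=1-1/\alpha\in[-\infty,1]$. Then $D_\alpha(p\et q)\le c$ if and only if $p\ll q$ and
  \begin{equation}\label{testineq}
   M_t(w;p)\le e^c\int w\,dq \qquad\text{for all tests } w .
  \end{equation}
 \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{tests}]
 For (i), integrate $p(w>s)\le c+q(w>s)$ over $s\in[0,1]$. For the converse, test the indicators of a set and of its complement.

 For (ii), let $p\ll q$ have density $\rho$, and put $m=M_{\alpha-1}(\rho;p)\ge1$. We must show that \eqref{testineq} is equivalent to $m\le e^c$. The two endpoints are immediate. For $\alpha=\infty$, both conditions say that $p\le e^cq$. For $\alpha=0$, \eqref{change} gives $\int w\,dq\ge M_{-\infty}(w;p)/m$, and both sides equal $1/m$ for $w=1_{\{\rho>0\}}$. So let $0<\alpha<\infty$, and note that $\alpha t=\alpha-1$.

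 Suppose that $m\le e^c$, and put $r=\rho/m$. Then $r^{\alpha-1}p$ is a probability measure, and
 \begin{equation}\label{upper}
  M_t(w;p) = M_t\big(w\,r^{-\alpha};\,r^{\alpha-1}p\big) \le \int\frac{w}{r}\,dp \le m\int w\,dq .
 \end{equation}
 The equality holds because the powers of $r$ cancel (for $t=0$, because $\int\ln r\,dp=0$). The two inequalities are $M_t\le M_1$ and \eqref{change}. This gives \eqref{testineq}.

 Conversely, assume \eqref{testineq}, which by homogeneity extends to all bounded $w\ge0$. For $n\ge1$ put $\rho_n=\min(\rho,n)$ and $m_n=M_{\alpha-1}(\rho_n;p)$. Since $1/\rho_n\le1+1/\rho$ is $p$-integrable, we have $0<m_n\le n$, and $m_n\to m$ by monotone convergence. Taking $w=\rho_n^\alpha$, and using the inequality of measures $\rho_nq\le p$,
 \[
  m_n^\alpha = M_t(\rho_n^\alpha;p) \le e^c\int\rho_n^\alpha\,dq \le e^c\int\rho_n^{\alpha-1}\,dp = e^c\,m_n^{\alpha-1}.
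 \]
 Hence $m_n\le e^c$ for all $n$, and so $m\le e^c$.
\end{proof}

The inequalities in the two parts of the lemma have the same form,
\begin{equation}\label{form}
 M_t(w;p)\le T_c\left(\int w\,dq\right),
\end{equation}
where $T_c(s)=e^cs$ for $D_\alpha$, while $t=1$ and $T_c(s)=c+s$ for $d_T$. In both cases $T_c$ is increasing, it commutes with taking the mean $M_t$, and $T_cT_b=T_{b+c}$.

\subsection{Sequential and parallel composition}

\begin{proof}[Proof of Theorem~\ref{enrich}]
 We first prove \eqref{key} for sources $p,p'$ on $X$ and channels $f,f':X\to Y$. We may assume that $b=D(p\et p')$ and $c=D(f\et f')$ are finite. Given a test $w$ on $Y$, define a test $v$ on $X$ by
 \[
  v(x)\coloneqq\int w\,df'_x .
 \]
 By Lemma~\ref{tests} we have $M_t(w;f_x)\le T_c(v(x))$ for every $x$. Using \eqref{stages}, and then the lemma again for the test $v$,
 \[
  M_t(w;f\circ p) \le T_c\big(M_t(v;p)\big) \le T_cT_b\left(\int v\,dp'\right) = T_{b+c}\left(\int w\,d(f'\circ p')\right).
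 \]
 For $D=D_\alpha$ we also need $f\circ p\ll f'\circ p'$. If $(f'\circ p')(S)=0$, then $f'_x(S)=0$ for $p'$-almost all $x$. As $p\ll p'$ and $f_x\ll f'_x$, we get $f_x(S)=0$ for $p$-almost all $x$, and so $(f\circ p)(S)=0$. The lemma now gives \eqref{key}.

 Inequality \eqref{seq} follows by applying \eqref{key} to $g\circ f_x$ and $g'\circ f'_x$ for each $x$.

 For \eqref{par}, let $q,q'$ be sources on $Y$, and write $p\otimes q=k\circ p$ and $p'\otimes q'=k'\circ p'$, where $k=\id_X\otimes q$ and $k'=\id_X\otimes q'$. The measures $k_x$ and $k'_x$ are the images of $q$ and $q'$ under the same map $y\mapsto(x,y)$, so \eqref{key} gives $D(k\et k')\le D(q\et q')$. A second use of \eqref{key} gives
 \[
  D(p\otimes q\et p'\otimes q')\le D(p\et p')+D(q\et q').
 \]
 Applied to $f_x\otimes h_z$ and $f'_x\otimes h'_z$ for each $(x,z)$, this is \eqref{par}.
\end{proof}

Note that the data processing inequality, which is the case $f=f'$ of \eqref{key}, has come out as a consequence.

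\begin{remark}
 The argument avoids two delicate points of the proof by chain rules. The first is that one has to integrate $(df_x/df'_x)(y)$ in both variables. A jointly measurable version exists when $Y$ is countably generated, but not for all objects of $\cat{Stoch}$, see~\cite[Appendix~B]{forre} and~\cite{degenne}. Above, the lemma is applied to one $x$ at a time.

 The second is that the case $\alpha=0$ does not follow just by letting $\alpha\to0$ in \eqref{key}, since the limit need not commute with the supremum. For the normal distributions $f_x=N(x,1)$ and $f'_x=N(0,1)$, with $x$ real, we have $D_\alpha(f\et f')=\sup_x\alpha x^2/2=\infty$ for $0<\alpha<\infty$, whereas $D_0(f\et f')=0$. The proof above takes no limit in $\alpha$.
\end{remark}

\begin{remark}
 For $\alpha<1$ many authors, for example~\cite{erven}, allow $D_\alpha$ to be finite without absolute continuity. That version is $\ln M_{\alpha-1}(\rho;p)$, where $\rho\in[0,\infty]$ is the ratio of the densities of $p$ and $q$ with respect to $p+q$. Lemma~\ref{tests} holds for it with the condition $p\ll q$ deleted. The only change is that the equality in \eqref{upper} becomes ``$\le$'', because $r^{\alpha-1}p$ ignores the set $\{\rho=\infty\}$ and $t<0$. So Theorem~\ref{enrich} holds under either convention. In what follows we keep Definition~\ref{defdiv}.
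\end{remark}

\section{Entropy as distance from determinism}\label{randomness}

\begin{definition}[{\cite[Section~4]{perrone}}]
 The \emph{entropy} of a channel $f$ with respect to $D$ is
 \[
  H_D(f)\coloneqq D\big(\cop\circ f\et(f\otimes f)\circ\cop\big).
 \]
\end{definition}

For a source this reads $H_D(p)=D(\cop\circ p\et p\otimes p)$. Since $H_D(f)=\sup_xH_D(f_x)$, it is enough to treat sources.

Let $X$ be finite or standard Borel, or more generally any space whose diagonal $\Delta\subseteq X\times X$ is measurable. Singletons are then measurable, being sections of $\Delta$. Given a source $p$ on $X$, write $a(x)=p(\{x\})$. The set $E=\{a>0\}$ is countable, so $a$ is measurable. We call $p$ \emph{discrete} if $p(E)=1$.

\begin{theorem}[{\cite[Sections~4.2 and~4.3]{perrone}}]\label{entropies}
 Let $X$ and $p$ be as above.
 \begin{enumerate}
  \item We have $\cop\circ p\ll p\otimes p$ if and only if $p$ is discrete. In particular, if $p$ is not discrete, then $H_{D_\alpha}(p)=\infty$ for all $\alpha$.
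  \item If $p$ is discrete, then for all $\alpha\in[0,\infty]$ we have $H_{D_\alpha}(p)=\ln M_{\alpha-1}(1/a;p)$, the R\'enyi entropy of order $2-\alpha$. Explicitly, for $\alpha=1$ and for finite $\alpha\ne1$,
  \[
   H_{D_1}(p)=-\sum_{x\in E}a(x)\ln a(x),
   \qquad
   H_{D_\alpha}(p)=\frac{1}{\alpha-1}\ln\sum_{x\in E}a(x)^{2-\alpha}.
  \]
  \item For every $p$, total variation gives the Gini--Simpson index,
  \[
   H_{d_T}(p)=1-(p\otimes p)(\Delta)=1-\sum_{x\in E}a(x)^2 .
  \]
 \end{enumerate}
\end{theorem}

The idea is to compare the two measures in the opposite order. Although $\cop\circ p$ may have no density with respect to $p\otimes p$, the part of $p\otimes p$ on the diagonal always has a density with respect to $\cop\circ p$.

\begin{proof}[Proof of Theorem~\ref{entropies}]
 Put $P=\cop\circ p$ and $Q=p\otimes p$, and view $a$ as a function of the first coordinate. By Fubini's theorem, for every measurable $S\subseteq X\times X$,
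 \begin{equation}\label{diag}
  Q(S\cap\Delta)=\int 1_S(x,x)\,a(x)\,p(dx)=\int_S a\,dP .
 \end{equation}

 Thus the set $\Delta\cap\{a=0\}$ is $Q$-null. Its $P$-measure is $1-p(E)$, so $P\ll Q$ forces $p$ to be discrete. If $p$ is discrete, then $a>0$ holds $P$-almost everywhere, and \eqref{diag} shows that $P$ has a density with respect to $Q$, equal to $1/a$ on $\Delta\cap\{a>0\}$ and to zero elsewhere. Inserting it in Definition~\ref{defdiv} completes (i) and (ii).

 Since $a\le1$, \eqref{diag} also gives
 \[
  P(S)-Q(S)\le\int_S(1-a)\,dP\le1-\int a\,dp ,
 \]
 with equality throughout for $S=\Delta$. Replacing $S$ by its complement changes the sign of the left-hand side, and (iii) follows.
\end{proof}

\appendix

\section{Partitions, joints and marginals}\label{further}

\subsection{The limit over countable partitions}

A countable measurable partition $S=(S_i)_{i\in I}$ of $X$, with empty cells allowed, gives a map $\pi_S$ from $X$ to the discrete space $I$. A \emph{refinement} from $S$ to $R=(R_j)_{j\in J}$ is a map $h:I\to J$ with $h\circ\pi_S=\pi_R$. A family of channels $k^S:Z\to I$, one for each partition, is \emph{compatible} if $h\circ k^S=k^R$ for all refinements.

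\begin{theorem}[{\cite[Section~2.4]{perrone}}]\label{limit}
 For $D$ as in Theorem~\ref{enrich}, every measurable space $X$ is the enriched limit of its countable partitions. That is, $k\mapsto(\pi_S\circ k)_S$ is a bijection from channels $Z\to X$ to compatible families, and
 \[
  D(k\et k')=\sup_S D(\pi_S\circ k\et\pi_S\circ k').
 \]
 Finite partitions suffice in the supremum.
\end{theorem}

For $D_\alpha$, the formula is obtained in~\cite{perrone} by quoting~\cite{erven}. Here it follows from Lemma~\ref{tests}. The bijection is proved as in~\cite{perrone}.

\begin{proof}[Proof of Theorem~\ref{limit}]
 Exchanging suprema, it suffices to prove the formula for sources $p,q$. The inequality ``$\ge$'' follows from \eqref{key}. For the reverse, let $c$ be the supremum over finite partitions, which we may assume finite. If $D=D_\alpha$, the partitions with two cells show that $p\ll q$. Given a test $w$, the test $w_n=\lceil nw\rceil/n$ factors through a finite partition, and so it satisfies \eqref{form}. Since $w\le w_n\le w+1/n$, letting $n\to\infty$ gives \eqref{form} for $w$. Hence $D(p\et q)\le c$.

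 Given a compatible family, the only possible value of $k_z(B)$ is the mass that $k^{(B,X\setminus B)}_z$ assigns to the first cell, and this is measurable in $z$. If $B=\bigcup_{i\in I'}S_i$ for some $I'\subseteq I$, then $S$ refines $(B,X\setminus B)$, and compatibility gives $k_z(B)=k^S_z(I')$. Every disjoint sequence of measurable sets extends to a partition, so $k_z$ is a probability measure, and $\pi_S\circ k=k^S$.
\end{proof}

\subsection{The criterion by joints and marginals}

The proof of Theorem~\ref{enrich} in~\cite{perrone} passes through an abstract criterion, which we did not need. We record it for completeness, with a condensed form of the original argument.

Let $\cat{C}$ be any Markov category~\cite{fritz}, with copy maps $\cop$ and discard maps $\discard$, and with associators and unitors suppressed. The \emph{marginal} of $f:X\to Y\otimes Z$ is $f_Z=(\discard_Y\otimes\id_Z)\circ f$. The \emph{joint} of $f:X\to Y$ and $g:Y\otimes X\to Z$ is
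\[
 gf\coloneqq(\id_Y\otimes g)\circ(\cop_Y\otimes\id_X)\circ(f\otimes\id_X)\circ\cop_X .
\]

\begin{theorem}[{\cite[Section~2.2]{perrone}}]
 Let $D$ assign a value in $[0,\infty]$ to each parallel pair of morphisms of $\cat{C}$, with $D(f\et f)=0$. Then \eqref{seq} and \eqref{par} hold if and only if the following hold for all morphisms of matching types:
 \begin{enumerate}
  \item $D(f_Z\et f'_Z)\le D(f\et f')$;
  \item $D(gf\et g'f')\le D(f\et f')+D(g\et g')$;
  \item $D(f\otimes\discard_A\et f'\otimes\discard_A)\le D(f\et f')$.
 \end{enumerate}
\end{theorem}

\begin{proof}
 Each of $f_Z$, $gf$ and $f\otimes\discard_A$ is built by $\circ$ and $\otimes$ from fixed morphisms and a single occurrence of each variable. So \eqref{seq} and \eqref{par} imply (i)--(iii).

 Conversely, for $f:X\to Y$ and $g:Y\to Z$ we have $g\circ f=\big((g\otimes\discard_X)f\big)_Z$, so (i)--(iii) give \eqref{seq}. For $h:A\to B$, the product $f\otimes h$ is the joint $(h\circ\pi')(f\circ\pi)$, where $\pi:X\otimes A\to X$ and $\pi':Y\otimes X\otimes A\to A$ discard the other factors. So (ii) and \eqref{seq} give \eqref{par}.
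\end{proof}

\end{document}
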